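# Jacobi Diagonalization in poly(log log) Cycles, Without Eigenvalue Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper bounds the number of rotations that the Jacobi technique needs when its pivots are well chosen. The known guarantees for an arbitrary $n\times n$ Hermitian matrix give $O(\log(1/\varepsilon))$ cycles for accuracy $\varepsilon$. Faster convergence has been proved only after the error drops below the eigenvalue gaps. We give a randomized pivot strategy that needs $O((\log\log(n/\varepsilon))^7)$ cycles for every Hermitian matrix. At accuracy $1/\mathrm{poly}(n)$, this is exponentially below the $O(\log n)$ cycles that Brent and Luk predicted for cyclic orderings. We also give a deterministic strategy that needs $O(\log^3 n+\log\log(1/\varepsilon))$ cycles. Both strategies use only ordinary Jacobi rotations and assume nothing about the spectrum.

## I. Introduction

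In blind null-space learning, a MIMO secondary user avoids a primary receiver by running the Jacobi technique on $H^*H$, where $H$ is the interference channel [1], [2]. Each rotation is found by line searches, so the learning time is governed by the number of rotations. The same count governs every Jacobi eigenvalue solver. We measure it in *cycles* of $n(n-1)/2$ rotations.

Two kinds of guarantee are available. The global ones are linear: the best of them, which goes back to Jacobi [3], reaches accuracy $\varepsilon$ in $O(\log(1/\varepsilon))$ cycles. The local ones are quadratic [4]–[6], but they apply only once the error is below the gaps between eigenvalues or between clusters. Noam and Goldsmith [1] point to two difficulties that remain. No rigorous bound says when the fast phase begins, and the gaps of a wireless channel can be very small. The accepted estimate is the heuristic $O(\log n)$ cycles of Brent and Luk [7].

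The objective of this work is to show that neither the gaps nor the logarithm are inherent in the technique. For every Hermitian matrix we choose pivots so that

$$O\big(n^2(\log\log(n/\varepsilon))^7\big)$$

rotations suffice. Pivot selection costs no more than the rotations themselves, up to a term $n^2\,\mathrm{polylog}(n/\varepsilon)$.

The strategy lowers the operator norm of the off-diagonal part one scale at a time. A pair whose diagonal entries are far apart at the current scale converges quadratically, so it is revisited at geometrically growing intervals. A pair whose entries are close needs more work, but we charge that work only to the few scales near the corresponding eigenvalue gap.

The paper is organized as follows. Section II fixes the model. Section III presents the building blocks, Section IV the algorithm, and Section V its convergence. Section VI concludes, and the appendices contain the proofs.

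## II. Problem Formulation

Let $A$ be Hermitian of order $n\ge2$. Write $A=D+X$, where $D=\mathrm{diag}(d_i)$ and $X$ has zero diagonal, and put $\mathrm{off}(A)=\|X\|_F$. These symbols always refer to the current iterate. We write $A_{\mathcal W}$ for a principal submatrix, $\|\cdot\|$ for the operator norm, and $c,C$ for positive absolute constants. Arithmetic is exact.

Suppose that $d_i\ge d_j$, and let $a=A_{ji}$. The *Jacobi rotation* with pivot $(i,j)$ replaces $e_i,e_j$ by the eigenvectors of $A_{\{i,j\}}$, giving the larger eigenvalue $d_i'$ to index $i$. With $\Delta=d_i'-d_j$,

$$e_i'\propto e_i+\frac a\Delta e_j,\qquad d_i'-d_i=d_j-d_j'=\frac{|a|^2}{\Delta}.\tag{1}$$

The rotation angle $\vartheta$ satisfies $\tan\vartheta=|a|/\Delta\le1$, and $\mathrm{off}(A)^2$ decreases by $2|a|^2$. A *pivot strategy* chooses the next pair from the current matrix, possibly at random, and breaks the tie when $d_i=d_j$. No other transformation is allowed.

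Given $\|A\|_F\le1$ and $0<\varepsilon<1/4$, the goal is $\mathrm{off}(A)\le\varepsilon$. With $p_0$ a large constant, set

$$p=\max\{p_0,\lceil\log_2(n/\varepsilon)\rceil\},\qquad \ell=\log p,\qquad J=\lceil\log_2p\rceil,\qquad L=\log(2n).$$

Let $\circ$ be the entrywise product and $\|M\|_{\rm m}=\sup_N\|M\circ N\|/\|N\|$. This norm is submultiplicative under $\circ$ and is at most $\|M\|$. It equals 1 for the mask that keeps the diagonal blocks of a partition. We use four standard facts.

**(F1)** (Weyl.) When matched in sorted order, $|d_i-\lambda_i(A)|\le\|X\|$.

**(F2)** [8] Let $H,H'$ be Hermitian and $g'>g$. Let $E$ be the spectral projector of $H$ for $[a-g,a+g]$, and $P$ that of $H'$ for the complement of $[a-g',a+g']$. Then $\|PE\|\le\|H-H'\|/(g'-g)$.

**(F3)** [9] For any reals $d_i$ and any $g>0$, there is a matrix $Q$ with $\|Q\|_{\rm m}\le C/g$ such that $Q_{ij}=1/(d_i-d_j)$ whenever $|d_i-d_j|\ge g$.

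**(F4)** [10] Let a Hermitian martingale of order $m$ start at zero, with increments of norm at most $R$ and predictable quadratic variation of norm at most $v$. Its norm ever reaches $x$ with probability at most $2m\exp(-x^2/(2v+2Rx/3))$.

## III. Two Jacobi Building Blocks

### A. One Cycle over Separated Pairs

**Theorem 1.** Let $\|X\|\le\sigma$. Let $\Omega$ be a symmetric 0/1 matrix with $\|\Omega\|_{\rm m}\le4$, such that $|d_i-d_j|\ge g$ whenever $\Omega_{ij}=1$. Rotate each pair of $\Omega$ once, in row-cyclic order. If $L^2\sigma\le cg$, the result $D'+X'$ satisfies

$$\|X'-(X-\Omega\circ X)\|+\|D'-D\|\le CL^2\sigma^2/g.$$

*Proof:* See Appendix A.

Taking $\Omega$ to contain all pairs shows that the ordinary row-cyclic method converges quadratically once $\|X\|$ is below the gap divided by $C\log^2n$. The classical hypothesis bounds $\|X\|_F$, which can be $\sqrt n$ times larger than $\|X\|$.

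### B. Diagonalizing a Window

**Definition 1.** An *$(S,\delta,s)$-window* is a Hermitian matrix of order $m\le n$ whose spectrum lies in a given interval of length $S$, and all but $s$ of whose eigenvalues lie within $\delta S$ of one point $\mu$.

The routines below are told the interval, but not $s$ or $\mu$. Their cost is essentially proportional to $ms$ rather than $m^2$. This prevents a large cluster from being paid for at every scale.

**Theorem 2.** Let $0<\theta\le S/2$ and $q=1+\log(S/\theta)$. A deterministic strategy brings any $(S,\delta,s)$-window to $\mathrm{off}^2\le3m\theta^2$ in

$$O\big(q^2m\,(qs+m\delta^2S^2/\theta^2)\big)$$

rotations. It makes no rotation if initially $\|X\|\le\theta$.

*Proof:* See Appendix B.

Passing from this Frobenius bound to an operator-norm bound would normally cost a factor $\log m$. The next result avoids that cost.

**Theorem 3.** There are $\delta=e^{-O(\ell^2)}$ and a randomized strategy that brings any $(S,\delta,s)$-window to $\|X\|\le Sp^{-14}$. It fails with probability at most $e^{-6p}$. Its expected number of rotations, counted up to the first failure, is $O(\ell^6ms+m^2/p)$.

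*Proof:* See Appendix C.

## IV. The Scale-Separated Jacobi (SSJ) Algorithm

Fix a ratio $\Lambda\ge CL$ and put $\sigma_t=\Lambda^{-t}$ for integers $t$. The algorithm needs a *window routine* that achieves $\|X\|\le S\Lambda^{-7}$. There are two versions.

- *Deterministic:* $\Lambda=Cn$, and the routine of Theorem 2 with $\theta=S\Lambda^{-8}$.
- *Randomized:* $\Lambda=p^2$, and the routine of Theorem 3.

Two operations are used. Each groups the indices by their diagonal entries, using half-open intervals of the real line.

**Far$(g,G)$.** Divide the line into *cells* of length $g$. Take two further partitions into intervals of length $2G$, shifted from each other by $G$. All memberships are fixed at the start. For each of the two partitions in turn, run one row-cyclic cycle over the pairs that share an interval and whose cells are neither equal nor adjacent.

**Near$(G)$.** Divide the line into intervals of length $20G$ and apply the window routine to each, with $S=21G$. Then, for each boundary point $a$, apply it with the same $S$ to the indices whose diagonal entry is now within $5G$ of $a$.

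The SSJ algorithm is the call Reduce$(J,0)$ of Table I.

**TABLE I. The procedure Reduce$(j,t)$**

1. Set $G=\sigma_{t-2^{j+2}}$.
2. If $j=0$, run Near$(G)$ and return. Otherwise set $u=2^{j-1}$.
3. Run Far$(\sigma_{t-4u}/3,\ G)$, then Reduce$(j-1,t)$.
4. Run Far$(\sigma_{t-3u}/3,\ 20G)$, then Reduce$(j-1,t+u)$.

Reduce$(j,t)$ takes $\|X\|$ from order $\sigma_t$ to $\sigma_{t+2^j}$. The purpose of each Far step is to make distant pairs negligible for the whole of the call that follows it.

## V. Convergence

### A. Overview of Previous Work

Choosing the largest entry [3] contracts $\mathrm{off}^2$ by a constant factor per cycle. A uniformly random pivot does the same in expectation [11]. The row-cyclic order converges [12], but the classical bound on its contraction factor is exponentially close to one [13]. Recent work lowers the arithmetic and communication cost of a cycle [14], or selects pivots by their effect on the eigenvalues [15]. We know of no earlier global bound better than $O(\log(1/\varepsilon))$ cycles.

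Local quadratic convergence is due to Henrici [4] and Wilkinson [5], and Hari [6] treats multiple and clustered eigenvalues. The closest precedent for our schedule is Mascarenhas [16]. He observed that different parts of the matrix converge at different speeds, and used this to raise the asymptotic order to $3^{4/5}$.

Several other ingredients have earlier sources:

- Resonant and nonresonant pairs are separated scale by scale in localization theory [17].
- The logarithms in Theorem 1 are those of triangular truncation [18].
- Processing the row with the largest diagonal entry first is due to de Rijk [19].
- Theorem 3 imitates Brockett's flow [20] by random rotations, and uses random spectral cuts as in divide-and-conquer eigensolvers [21].

### B. A Global Superlinear Rate

**Theorem 4.** For every Hermitian $A$ with $\|A\|_F\le1$, the SSJ algorithm reaches $\mathrm{off}(A)\le\varepsilon$ within $R$ rotations, where

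(a) $R=O\big(n^2(\log^3n+\log\log(1/\varepsilon))\big)$ for the deterministic version;

(b) $R=O\big(n^2(\log\log(n/\varepsilon))^7\big)$ for the randomized version, with probability at least $0.9$.

Including pivot selection, it uses $O(nR+n^2\log^C(n/\varepsilon))$ arithmetic operations and square roots.

*Proof:* See Appendix D.

Part (a) says that, after an overhead of $O(\log^3n)$ cycles, doubling the number of correct digits costs $O(1)$ cycles. The overhead is the same for all spectra. Part (b) gives $(\log\log n)^{O(1)}$ cycles at any accuracy $2^{-\mathrm{polylog}(n)}$.

The final error can be checked, and it never increases. Restarting after $R$ rotations therefore makes (b) an always-correct algorithm with the same expected cost.

## VI. Conclusions

With suitable pivots, the Jacobi technique diagonalizes every Hermitian matrix in $\mathrm{poly}(\log\log(n/\varepsilon))$ cycles, however its eigenvalues are clustered.

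The result has limits. Our strategies are adaptive, so they do not decide the Brent–Luk prediction for a fixed cyclic order. The window routines read off-diagonal entries, so Theorem 4 counts rotations and is not by itself a bound on blind transmissions. The constants are far from practical, and we have not optimized the exponents. Whether $O(\log\log(n/\varepsilon))$ cycles suffice remains open.

## Appendix A: Proof of Theorem 1

Pairs with the same sum $i+j$ are disjoint. Pairs that share an index are ordered by this sum exactly as in the row-cyclic order. We may therefore rotate all pairs with $i+j=t$ together, at time $t\in\{0,\dots,2n\}$.

*Two norms.* Let $N=2n+1$. For a sequence of matrices $F=(F_t)$ and an $N$th root of unity $\omega$, put $\hat F(\omega)=\sum_t\omega^tF_t$. Define

$$[F]_\infty=\max_\omega\|\hat F(\omega)\|,\qquad [F]_1=\frac1N\sum_\omega\|\hat F(\omega)\|.$$

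Both norms are invariant under adjoints, and they have the following properties.

(i) We have $\max_t\|F_t\|\le[F]_1\le[F]_\infty$, with equality on the left for a constant sequence. For pointwise products, both $[FF']_\infty$ and $[F'F]_\infty$ are at most $[F]_1[F']_\infty$. These follow from Fourier inversion and convolution.

(ii) The partial sums $S_t=\sum_{s<t}F_s$ satisfy $[S]_1\le CL[F]_\infty$. Indeed, $\hat S(\omega)=(\omega\hat F(\omega)-\hat F(1))/(1-\omega)$ for $\omega\ne1$. Also $S_0=0$ gives $\hat S(1)=-\sum_{\omega\ne1}\hat S(\omega)$.

(iii) Let $M^{(t)}$ keep the entries of $M$ with $i+j=t$. Then $[M^{(\cdot)}]_\infty=\|M\|$, since its transform is $\mathrm{diag}(\omega^i)\,M\,\mathrm{diag}(\omega^j)$.

(iv) By Fourier inversion, the matrix with entries $(F_{i+j})_{ij}$ has norm at most $[F]_1$. The matrices with entries $(F_{i+j})_{ii}$ or $(F_{i+j})_{jj}$ have $\|\cdot\|_{\rm m}$ at most $[F]_1$.

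*The dynamics.* Let $D_t+X_t$ be the iterate at time $t$, and let $I+K_t$ be the rotation applied to it. Collect the pivots in the matrix $B_{ij}=\Omega_{ij}(X_{i+j})_{ij}$, and put $\tilde X_t=X_t-B^{(t)}$. The rotation diagonalizes $D_t+B^{(t)}$, so

$$X_{t+1}=(I+K_t)^*\tilde X_t(I+K_t).$$

Hence $X_t=X_0-\sum_{s<t}B^{(s)}+Y_t$, where

$$Y_t=\sum_{s<t}\big(K_s^*\tilde X_s+\tilde X_sK_s+K_s^*\tilde X_sK_s\big).$$

In particular, $B_{ij}=\Omega_{ij}(X_0+Y_{i+j})_{ij}$.

*The estimate.* Assume for the moment that

$$[Y]_1\le\sigma,\qquad[D_\cdot-D_0]_1\le\sigma.\tag{2}$$

By (iv), $\|B\|\le8\sigma$. Then (i)–(iii) give $[\tilde X]_1\le CL\sigma$.

At the time of pivot $(i,j)$, the diagonal gap is $d_i-d_j+E_{ij}$, where $d_i,d_j$ are the initial entries and $\|E\|_{\rm m}\le2\sigma$ by (iv). Use (F3) and a Neumann series in the product $\circ$. They show that

$$Z_{ij}=B_{ij}/(d_i-d_j+E_{ij})$$

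satisfies $\|Z\|\le C\sigma/g$.

The off-diagonal entry of the rotation is $-Z_{ij}f(|Z_{ij}|^2)$, for a fixed function $f$ analytic near 0. Since $\|Z\|_{\rm m}\le\|Z\|$, the matrix of these entries has norm at most $C\sigma/g$. The diagonal entries of the $K_t$ in row $i$ have total absolute value at most $C\sum_j|Z_{ij}|^2\le C\sigma^2/g^2$. Thus $[K]_\infty\le C\sigma/g$.

Similarly, the total variation of $d_i$ is at most $C\sum_j|B_{ij}Z_{ij}|\le C\sigma^2/g$. Now (i) and (ii) give

$$[Y]_1+[D_\cdot-D_0]_1\le CL^2\sigma^2/g\le\sigma/2.\tag{3}$$

To remove assumption (2), apply the argument to $D+\lambda X$ for $\lambda\in[0,1]$. Condition (2) holds at $\lambda=0$. While it holds, all pivot gaps are at least $g/2$, so the trajectory is continuous in $\lambda$. Since (2) implies the stronger bound (3), it persists to $\lambda=1$.

Finally, $X'=X_0-B+Y_{2n}$ and $\|B-\Omega\circ X_0\|\le4[Y]_1$. The theorem follows from (3). ∎

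## Appendix B: Proof of Theorem 2

The strategy runs $O(q)$ rounds. At the start of a round all indices are *active*. They are retired one at a time, alternately choosing the largest and the smallest active diagonal entry.

To retire $i$, start with $y_i=0$, and let $\rho_i$ be the norm of row $i$ on the other active indices. While $\rho_i>\max(\theta,y_i)$, rotate on the largest of those entries, say $a$, and add $|a|^2$ to $y_i^2$. By (1), $d_i$ remains extreme during this process. No rotation occurs if $\|X\|\le\theta$.

*Accuracy.* Later rotations of the round preserve the final value of $\rho_i$. Let $F$ and $F'$ be the values of $\mathrm{off}^2$ before and after the round. Then

$$F'=2\sum_i\rho_i^2\le2m\theta^2+2\sum_iy_i^2=2m\theta^2+F-F'.$$

So $F'\le F/2+m\theta^2$. Initially $F\le mS^2$, and $O(q)$ rounds suffice.

*Cost of two retirements.* Consider a largest index $i$ and the smallest index $i'$ retired just after it. Let $W=d_i-d_{i'}\le S$ be their final difference.

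By (1), each $|a|^2$ is a displacement multiplied by $\Delta$. The total displacement of either index is at most $W$. For $i$ we have $\Delta\le W$. For $i'$ we have $\Delta\le2W$, because its partners rise by at most $W$ in total. Hence $y_i^2,y_{i'}^2\le2W^2$.

Each rotation multiplies $\theta^2+y^2$ by at least $1+1/(2m)$. The two retirements therefore take at most

$$Cmq\min(1,W^2/\theta^2)\tag{4}$$

rotations.

*The charge.* We may assume that $\mu$ lies in the spectral interval. For the active set $\mathcal A$, define

$$\Psi=\log\det\big(I+(A_{\mathcal A}-\mu)^2/\theta^2\big)\ge0.$$

Rotations preserve $\Psi$, and initially $\Psi\le Cqs+m\delta^2S^2/\theta^2$.

Let $x$ be distributed according to the spectral measure of $A_{\mathcal A}-\mu$ at the index being retired. Its mean is $d-\mu$ and its variance is $\rho^2$. By Cramer's rule, the retirement lowers $\Psi$ by

$$-\log\Big|\mathbb E\frac{\theta}{x-\mathrm i\theta}\Big|^2\ \ge\ \mathbb E\frac{x^2}{x^2+\theta^2}\ \ge\ \frac{(d-\mu)^2}{(d-\mu)^2+\rho^2+\theta^2}.$$

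The last step is Cauchy–Schwarz.

One of $i,i'$ has $|d-\mu|\ge W/2$, and both have $\rho^2\le\theta^2+2W^2$. So together they lower $\Psi$ by at least $c\min(1,W^2/\theta^2)$. By (4), a round takes at most $Cmq$ times the initial value of $\Psi$. ∎

## Appendix C: Proof of Theorem 3

Set

$$\nu=p^{-15},\qquad w=\nu^2,\qquad\gamma=\frac1{20000\,\ell},\qquad T=\lceil\gamma^{-1}\log(1/\nu)\rceil=\Theta(\ell^2).$$

In the two lemmas below, $A$ has order $m\le2^p$ and its spectrum lies in an interval of length 1. In particular $\|X\|\le1$.

### A. Removing a Hidden Eigenvalue

**Lemma 5.** Let $b$ lie in the spectral interval, and let $\mathcal W=\{i:d_i\le b\}$. There is a randomized test that, except with probability $e^{-8p}$, does one of the following:

- it accepts, and $A_{\mathcal W}\preceq b+w$;
- it makes at most $mp^C$ rotations, which lower $\mathrm{off}^2$ by at least $w^2/16$.

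It uses $m^2p^C$ operations.

*Proof:* Shift the interval to $[1,2]$. Number $\mathcal W$ as $1,\dots,k$ by decreasing diagonal entry. Let $B_i$ be the submatrix on $\{i,\dots,k\}$, padded with zeros, so that $B_{k+1}=0$. Put $z=b+w/2$ and $r=\lceil100p/w\rceil$.

A uniformly random complex unit vector $v$ satisfies $|v^*x|\ge e^{-10p}\|x\|$ for a fixed $x$, except with probability $me^{-20p}$. Accept if $\|B_1^rv\|\le4kz^r$. Since $((b+w)/z)^r\ge e^{16p}$, a false acceptance has the required small probability.

*A starting row.* If the test does not accept, bisection finds $i$ with $\|B_i^rv\|-\|B_{i+1}^rv\|>4z^r$. Put $B=B_i$. Let $\Pi$ be its spectral projector above $z$, and let $\kappa=\|\Pi e_i\|$. We claim that $\kappa\ge\kappa_0:=e^{-Cr}$.

To see this, assume $\kappa<1/2$ and let $e'$ be the normalization of $(I-\Pi)e_i$. Let $B'$ be the compression of $B$ to $e'^\perp$. Then $\|B'-B_{i+1}\|\le C\kappa$. The matrices $B$ and $B'$ agree on the range of $\Pi$, and lie between 0 and $z$ on its complement. Thus $4z^r\le z^r+C\kappa r2^r$, which proves the claim.

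From now on we rotate $i$ only with indices in $\{i+1,\dots,k\}$, and stop once $d_i\ge b+w/4$. Let $\xi$ be the rise of $d_i$. The partners only move down, so in (1) we have $\Delta\ge\xi'$. Hence

$$\xi'\ge(1+\tan^2\vartheta)\,\xi,\qquad 2|a|^2\ge\xi'^2-\xi^2.\tag{5}$$

The second inequality gives the stated decrease when we stop. It remains to choose pivots that stop soon enough.

*The first pivot.* Let $y=\Pi e_i/\kappa$. Then $y^*(B-d_i)e_i\ge w\kappa/2$, so some $j$ has

$$\mathrm{Re}(\bar y_jB_{ji})\ge w\kappa/(2m)\ge a_0:=w\kappa_0/(2m).$$

This pivot has size at least $a_0$. By (1), it would leave $\|\Pi e_i'\|\ge\kappa/2$.

Put $h=1/m$ and $N=m\lceil Cr/w\rceil$. Draw a new $v$ and let $y_t=(I+hB)^{N-t}v$. Among the pivots of size at least $a_0$, perform the one that maximizes $|y_0^*e_i'|$. Set $x_0=e_i'$. After adjusting the phase of $v$, and outside the exceptional event,

$$y_0^*x_0\ge e^{-10p}(\kappa/2)(1+hz)^N.$$

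*The later pivots.* Let $x_t$ be the current vector $e_i$, rescaled by the cosines so that the pivot $(i,j)$ adds $\|x_t\|(a_j/\Delta_j)e_j$ to it. After the first rotation $\xi\ge a_0^2$, so (5) gives $\|x_t\|\le1/a_0$ at all times.

Suppose we chose $j$ with probability $h\Delta_j/(1+hd_i)$, and did nothing with the remaining probability. The mean of $x_{t+1}$ would be $(I+hB)x_t/(1+hd_i)$. So the best of these choices gives

$$\mathrm{Re}\,y_{t+1}^*x_{t+1}\ge\mathrm{Re}\,y_t^*x_t/(1+hd_i),$$

and we make that choice. If we had not stopped after $N$ steps, then

$$1/a_0\ge\|x_N\|\ge e^{-10p}(\kappa_0/2)(1+hw/16)^N.$$

This is false when the constant in $N$ is large.

For the operation count, the first $O(hN)=p^{O(1)}$ terms of the binomial series give every $y_t$ to accuracy $e^{-ChN}$. This error is negligible in the last inequality. It therefore suffices to maintain $p^{O(1)}$ vectors $B^jv$ in the current coordinates. ∎

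### B. Splitting the Spectrum

**Lemma 6.** Suppose that the spectral interval contains 0, and that the indices split as $I_+\cup I_-$ with $A_{I_+}\succeq w$ and $A_{I_-}\preceq-w$. Suppose also that every row of $X$ has norm at most $e^{-10T}$.

Repeat the following $T|I_+||I_-|$ times. Draw $(i,j)$ uniformly from $I_+\times I_-$, and rotate it with probability

$$\Gamma_{ij}=\sqrt{(d_i-d_j)^2+4|A_{ij}|^2}\le1.$$

Except with probability $e^{-8p}$, the final matrix is within $C\nu$ of a matrix $H_0+H_1$ with these properties:

- $H_0$ is block diagonal, with blocks $\succeq-\gamma$ on $I_+$ and $\preceq\gamma$ on $I_-$;
- $H_1$ is block off-diagonal, $\|H_1\|\le\gamma$, and $H_1=EH_1E$, where $E$ is the spectral projector of $H_0$ for $[-\gamma,\gamma]$.

*Proof:* The claim is trivial if either set is empty. Otherwise let $h=1/(|I_+||I_-|)$ and $\rho=e^{-8T}$. Stop the process if a row norm $\rho_i$ exceeds $\rho$. By (1), the gaps $d_i-d_j$ stay above $w$. Hence $\sin\vartheta\le|A_{ij}|/w$, and also $\sin\vartheta\cos\vartheta=|A_{ij}|/\Gamma_{ij}$.

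*The rows stay small.* Only rotations involving $i$ change $\rho_i$. Such a rotation raises $\rho_i^2$ by at most

$$\zeta=2\sin\vartheta\cos\vartheta\,|(X^2)_{ij}|+\rho^2\sin^2\vartheta.$$

We have $\sum_j|A_{ij}||(X^2)_{ij}|\le\rho_i\|X^2e_i\|\le\rho_i^2$. Thus, conditionally on the past,

$$\mathbb E\zeta\le h(2\rho_i^2+\rho^4/w^2),\qquad\zeta\le C\rho^3/w,\qquad\mathbb E\zeta^2\le Ch\rho^6/w^2.$$

Apply (F4), a union bound over the rows, and Gronwall's inequality. With the required probability, $\rho_i^2\le e^{2T}(e^{-20T}+e^T\rho^3)<\rho^2$ throughout. So the process is not stopped.

*The subspace follows a flow.* Work in the initial coordinates, and call the initial matrix $H$. Let $P_k$ project onto the span of the vectors indexed by $I_+$ after $k$ draws.

In the current basis, a rotation changes this projector by a $2\times2$ block. The block has off-diagonal entry $A_{ij}/\Gamma_{ij}$, diagonal entries $\mp\sin^2\vartheta$, and square $\sin^2\vartheta\,I_2$. Therefore

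$$\mathbb E[P_{k+1}-P_k\mid\text{past}]=h\mathcal F(P_k)+O(h\rho^2/w^2),\qquad\mathcal F(P)=(I-P)HP+PH(I-P).$$

The increments have norm at most $\rho/w$ and conditional second moment at most $h\rho^2/w^2$. Also $h\|\mathcal F(P_k)\|\le\rho$.

By (F4), the path $t\mapsto P_{\lfloor t/h\rfloor}$ satisfies the integral form of $\dot P=\mathcal F(P)$ on $[0,T]$ with error at most $e^T\rho$. The field $\mathcal F$ is 6-Lipschitz on contractions. So the final projector is within $e^{7T}\rho\le\nu$ of the exact solution $P(T)$, which projects onto $e^{TH}\,\mathrm{range}(P_0)$.

*The endpoint of the flow.* With $K=2P_0-I$, the hypothesis gives $KH+HK\succ0$. So $H$ is invertible, and $v^*Kv$ increases strictly along $v(t)=e^{tH}v(0)$. Letting $t\to\mp\infty$ shows that $K$ is positive on the positive spectral subspace of $H$ and negative on the negative one.

Thus $\mathrm{range}(P_0)$ is the graph of a contraction $Z$ from the positive subspace to the negative one. Let $H_\pm$ be the restrictions of $H$ to these subspaces. Then $\mathrm{range}(P(T))$ is the graph of $Z_T=e^{TH_-}Ze^{-TH_+}$.

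Let $E$ be the spectral projector of $H$ for $[-\gamma,\gamma]$. We have $\|Z_T-EZ_TE\|\le2e^{-\gamma T}\le2\nu$. The projector $P^\sharp$ onto the graph of $EZ_TE$ commutes with $E$. On the range of $I-E$ it is the positive spectral projector of $H$.

The block-diagonal and off-diagonal parts of $H$ with respect to $P^\sharp$ therefore have all the stated properties. Conjugate them by a unitary that is within $C\nu$ of $I$ and takes $P^\sharp$ to the final projector. ∎

### C. The Recursion

Let $\tau=Sp^{-56}$ and $\eta(S')=\tau^{1/4}S'^{3/4}$, so that $\eta(S)=Sp^{-14}$. Let $\theta=\tau e^{-10T}p^{-C}$ with $C$ large, and define $\delta$ by $\delta S=\theta/p$. Then $\log(S/\theta)$ and $\log(1/\delta)$ are $O(\ell^2)$.

First apply Theorem 2. This takes $O(\ell^6ms+m^2/p)$ rotations and leaves $\mathrm{off}^2\le3m\theta^2$.

Then call the following procedure on the whole window. Its input is a principal submatrix and an interval of length $S'$ containing its spectrum. If $S'\le\tau$, it returns. Otherwise it works in units where $S'=1$.

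1. Choose a point uniformly from the middle fiftieth of the interval, and shift it to 0.
2. If a row of $X$ has norm above $e^{-10T}$, rotate on its largest entry. Otherwise apply Lemma 5 to $A$ and to $-A$, with $b=\pm2w$. Repeat until all rows are small and all four tests accept.
3. Let $I_+=\{i:d_i\ge2w\}$ and $I_-=\{i:d_i\le-2w\}$, and let $I_0$ be the remaining indices. Apply Lemma 6 on $I_+\cup I_-$.
4. Recurse on $I_+$ and on $I_-$, with intervals of length $0.52$.
5. Let $\eta_1=\eta(0.52S')$. If $\eta_1<10\gamma$, recurse on $M=\{i\in I_+\cup I_-:|d_i|\le101\gamma\}$, with the interval $[-113\gamma,113\gamma]$.

*Accuracy.* We show by induction that the procedure returns with $\|X\|\le\eta:=\eta(S')$. This is trivial for $S'\le\tau$. In the rescaled units $\eta\ge p^{-14}$, so terms of order $\nu$ are negligible.

After step 2 the hypotheses of Lemma 6 hold. Moreover, $A_{I_+\cup I_0}\succeq-3w$ and $A_{I_-\cup I_0}\preceq3w$. These give $\|A_{I_0}\|\le3w$. Positive semidefiniteness of $A_{I_+\cup I_0}+3w$ and of $3w-A_{I_-\cup I_0}$ then bounds the couplings of $I_0$ by $C\sqrt w=C\nu$. Later rotations in this call preserve these bounds.

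Lemma 6 justifies the intervals in step 4. That step leaves the off-diagonal parts of both blocks with norm at most $\eta_1\le0.613\eta$. It conjugates $H_0$ and $H_1$ by a block-diagonal unitary, which preserves their properties.

If $\eta_1\ge10\gamma$, then $\|X\|\le\eta_1+\gamma+C\nu\le\eta$, and we are done.

Otherwise $\|X\|\le12\gamma$, which justifies the interval in step 5. On $I_+\cup I_-$, the diagonal part is within $\eta_1+C\nu$ of $H_0$. By (F2), the coupling between $I_+$ and $I_-$ outside $M\times M$ has norm at most $\eta_1/50+C\nu$.

For a projector $P$ and any matrix $Y$, the decomposition $Y-PYP=(I-P)Y+PY(I-P)$ gives $\|Y-PYP\|\le\sqrt2\|Y\|$. Step 5 uses an interval of length at most $1/100$, so its error is at most $0.032\eta$. The final error is therefore at most

$$(\sqrt2+0.02)\,0.613\,\eta+0.032\,\eta+C\nu\le\eta.$$

*Cost.* The recursion has depth $O(\ell)$, and hence $p^{O(1)}$ calls.

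Each corrective action in step 2 takes at most $mp^{O(1)}$ rotations. It lowers the window's $\mathrm{off}^2$ by at least $\tau^2e^{-20T}/(mp^{O(1)})$ per step. The total available is $3m\theta^2$. By the choice of $\theta$, all executions of step 2 together take $O(m^2/p)$ rotations.

By interlacing, every submatrix that arises has at most $s$ eigenvalues outside $[\mu-\delta S,\mu+\delta S]$. Since $\delta S<w\tau$, this interval misses the spectrum of $A_{I_+}$ or that of $A_{I_-}$. Thus $\min(|I_+|,|I_-|)\le s$, and step 3 takes at most $Tks$ draws in a call of order $k$.

By (F1), $|M|$ is at most the number of eigenvalues within $113\gamma$ of the random cut. Its mean is at most $11300\gamma k\le k/\ell$. So the orders of the calls at any one depth have expected sum $O(m)$, and step 3 contributes $O(\ell Tms)=O(\ell^3ms)$ in all.

The lemmas are used at most $mp^{O(1)}$ times. A union bound gives the failure probability. ∎

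## Appendix D: Proof of Theorem 4

Call $A$ *$(G,\tau)$-banded* if $A=A^\flat+E$ with $A^\flat$ Hermitian, $\|E\|\le\tau$, and $A^\flat_{ij}=0$ whenever $|d_i-d_j|>G$.

Say that an operation has *range* $R$ if it rotates within disjoint index sets, and on each set the diagonal entries before and after lie in one interval of length $R$. Such an operation is a block-diagonal unitary. It therefore takes a $(G,\tau)$-banded matrix to a $(G+2R,\tau)$-banded one, with no increase in $\tau$.

### A. Correctness

**Lemma 7.** Put $G=\sigma_{t-2^{j+2}}$. Suppose that Reduce$(j,t)$ starts from a matrix satisfying:

(P1) it is $(G,\sigma_{t+2^{j+1}})$-banded;

(P2) $\|X\|\le10\sigma_t$, and $\|X_{\mathcal W}\|\le(1+2^{-j})\sigma_t$ whenever the diagonal entries of $\mathcal W$ span at most $G/4$.

If no window routine fails, the call ends with $\|X\|\le\sigma_{t+2^j}$. The ranges of its operations sum to at most $200G$.

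*Proof:* Let $j=0$, so that $G=\sigma_{t-4}$. By (F1), each window has its spectrum in an interval of length $21G$. The window routine achieves error $21G\Lambda^{-7}\le\sigma_{t+2}$.

Initially, $A^\flat$ couples different windows only across a common boundary $a$, and only through indices within $G$ of $a$. On each window, the old and new diagonal parts differ by $O(\sigma_t)$ as operators. By (F2), those old indices have overlap $O(\sigma_t/G)$ with the new indices farther than $5G$ from $a$.

So the coupling left outside the $5G$-neighborhood of $a$ has norm $O(\sigma_t^2/G)\le\sigma_{t+2}$. These remainders form a block tridiagonal matrix, whose norm is at most twice the largest of them.

Up to $O(\sigma_{t+2})$, the matrix $X$ is now block diagonal and supported on the disjoint neighborhoods. The second family of windows therefore leaves $\|X\|\le C\sigma_{t+2}\le\sigma_{t+1}$. The total range is at most $42G$.

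Now let $j\ge1$ and $u=2^{j-1}$. Consider either Far step, with $t'=t$ or $t'=t+u$. Write its parameters as $g=\sigma_{t'-4u}/3$ and $G'\in\{G,20G\}$. We claim that, just before it, $A$ is $(G',\sigma_{t+4u})$-banded and satisfies (P2) with $\sigma_{t'}$ in place of $\sigma_t$.

For the first step this is the hypothesis. For the second, it follows from the inductive conclusion for the first child. That child leaves $\|X\|\le\sigma_{t+u}$, and the total range used so far is at most $6G+200\sigma_{t-4u}\le7G$.

Let $\Omega_0$ be the mask of equal or adjacent cells, so that $\|\Omega_0\|_{\rm m}\le3$. Each of the two masks used by Far has norm at most 4. A pair outside $\Omega_0$ that lies in neither mask has gap greater than $G'$, and the mask of such pairs has bounded norm. Two applications of Theorem 1 therefore give

$$\|X'-\Omega_0\circ X\|+\|D'-D\|\le C\big(\sigma_{t+4u}+L^2\sigma_{t'+4u}\big)\le\sigma_{t'+2u}.\tag{6}$$

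Thus the result is $(3g,\sigma_{t'+2u})$-banded, which is (P1) for the child.

Two adjacent cells span less than $G/4$, so $\|\Omega_0\circ X\|\le6\sigma_{t'}$. A set that now spans at most $3g/4$ lies in two adjacent cells, so $\Omega_0$ keeps all its entries. Since $\sigma_{t'+2u}\le2^{-j}\sigma_{t'}$, (6) gives (P2) for the child.

The induction applies to both children. The total range is at most $126G+400\sigma_{t-3u}\le200G$. ∎

The hypotheses hold trivially for Reduce$(J,0)$. Hence the algorithm ends with $\|X\|\le\Lambda^{-2^J}\le\varepsilon/n$, and so $\mathrm{off}(A)\le\varepsilon$.

### B. Cost of the Far Steps

Consider a pair rotated by a Far step of Reduce$(j,t)$. By (F1), it corresponds to two eigenvalues whose gap lies in $[\sigma_t,\ 50\sigma_{t-2^{j+2}}]$.

For fixed $j$, the values of $t$ are distinct multiples of $2^j$. A given gap therefore lies in $O(1)$ of these intervals. All Far steps together use $O(n^2J)$ rotations.

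### C. Cost of the Windows

Consider a window $\mathcal W$ in Reduce$(0,t)$, so that $S=21\sigma_{t-4}$. At the start of its family of windows, $\|X\|\le S$. Match indices with the eigenvalues of the full matrix as in (F1). Put $R_0=40S/\delta$ and

$$n_i=\#\{k:\ \delta S/2\le|\lambda_k-\lambda_i|\le R_0\}.$$

We claim that $A_{\mathcal W}$ is an $(S,\delta,n_i)$-window for every $i\in\mathcal W$.

Let $\mu=\lambda_i$. Let $V$ be the span of the eigenvectors with $|\lambda-\mu|<\delta S/2$, and let $\mathcal W'=\{k:|d_k-\mu|\le R_0/2\}\supseteq\mathcal W$. By (F1), $|\mathcal W'|\le\dim V+n_i$. So the vectors of $V$ that vanish on $\mathcal W'\setminus\mathcal W$ form a space of dimension at least $|\mathcal W|-n_i$.

By (F2), a unit vector $v$ in this space has norm at most $\delta/10$ outside $\mathcal W'$. Consequently

$$\|(A_{\mathcal W}-\mu)v_{\mathcal W}\|\le\delta S/2+\delta S/10\le\delta S\|v_{\mathcal W}\|.$$

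The min–max principle proves the claim.

It follows that $\sum ms\le\sum_in_i$ over any one family of windows. A fixed eigenvalue gap is counted for only $O(1+\log(1/\delta)/\log\Lambda)$ values of $t$. Summing over the entire run gives

$$\sum_{\text{windows}}ms\le Cn^2\Big(1+\frac{\log(1/\delta)}{\log\Lambda}\Big).\tag{7}$$

*Part (a).* Here $\sqrt{3m}\,\theta\le S\Lambda^{-7}$, so Theorem 2 provides a valid window routine. Take $\delta=\Lambda^{-10}$. If $s=0$, then $\|X_{\mathcal W}\|\le2\delta S\le\theta$ and no rotation is made. If $s\ge1$, the cost is $O(ms\log^3n)$. By (7), the total is $O(n^2(\log^3n+J))$, which is the stated bound.

*Part (b).* Here (7) is $O(n^2\ell)$. There are $O(p)$ families of windows, so the terms $m^2/p$ sum to $O(n^2)$. Theorem 3 gives $O(n^2\ell^7)$ expected rotations. There are $O(np)$ windows, so the probability that any of them fails is negligible. Markov's inequality completes the bound.

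*Arithmetic cost.* A rotation, including the search for its pivot within a row, takes $O(n)$ operations. The additional factor $p^{O(1)}$ in the corrective actions of Lemma 5 is absorbed by the choice of $\theta$. Sorting, scanning rows and running the tests that accept take $n^2p^{O(1)}$ operations in total. ∎
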